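\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Conj}[Th]{Conjecture}

\newcommand{\m}{\mathcal}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Uniform eventowns and modular powers of complete graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $\ell\mid k$, let $m_\ell(n,k)$ be the largest number of $k$-subsets of an $n$-set such that every pairwise intersection has size divisible by $\ell$.
Frankl and Tokushige showed that $m_\ell(n,k)=\binom{\lfloor n/\ell\rfloor}{k/\ell}$ if $n$ is large enough in terms of $k$.
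Alon and Lubetzky studied the partite version, $q$-ary codes with all distances divisible by $\ell$, as a generalization of xor-powers of graphs. They found the exponential growth rate up to a constant factor.

We prove, for every modulus $\ell$, that the formula of Frankl and Tokushige holds as soon as $n\geq C(\ell)k$. The linear dependence on $k$ is best possible.
We also determine the growth rate of Alon and Lubetzky exactly for all $q\geq q_0(\ell)$: such a code of length $n$ has at most $q^{n/\ell}$ words.
In both problems the extremal families are described.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Eventowns}
Fix an integer $\ell\geq 2$. A family $\m F$ of subsets of a finite set $V$ is an {\em $\ell$-eventown} if $\ell$ divides $|A\cap B|$ for all $A,B\in\m F$, including $A=B$.
The natural example on $n$ points is {\em atomic}: fix $\lfloor n/\ell\rfloor$ disjoint $\ell$-sets, the {\em atoms}, and take all their unions.

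Berlekamp~\cite{Ber} and Graver~\cite{Gra} proved that this example is optimal for $\ell=2$. Frankl and Odlyzko~\cite{FO} beat it by an exponential factor for every $\ell\geq 3$.
Gishboliner, Sudakov, and Tomon~\cite{GST} showed that it becomes optimal again if divisibility is required for the intersections of sufficiently many members.
We keep the pairwise condition and consider members which occupy a small constant fraction of the ground set.

\subsection{The uniform problem}
For $\ell\mid k$ let $m_\ell(n,k)$ be the maximum size of a $k$-uniform $\ell$-eventown on $n$ points. The unions of $k/\ell$ atoms give $m_\ell(n,k)\geq\binom{\lfloor n/\ell\rfloor}{k/\ell}$.
The theorem of Deza, Erd\H os, and Frankl~\cite{DEF} yields the upper bound $\binom{n/\ell}{k/\ell}$ when $n$ is exponentially large in $k$. Frankl and Tokushige~\cite{FT} proved that the atomic bound is exact for $n>n_0(k)$.
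The theorem of Ray-Chaudhuri and Wilson~\cite{RW} applies to all $n$, but its bound $\binom{n}{k/\ell}$ is larger than the atomic one by a factor of at least $\ell^{k/\ell}$.

This leaves the problem of how large $n$ has to be. For $\ell=2$ it was recently studied by Cherkashin and Prozorov~\cite{CP}. To our knowledge, a linear range was not known for any $\ell\geq 3$.

\begin{Th}\label{th_uniform}
For every $\ell\geq 2$ there is a $C=C(\ell)$ such that if $\ell\mid k$ and $n\geq Ck$, then
\begin{equation}\label{eq_uniform}
 m_\ell(n,k)=\binom{\lfloor n/\ell\rfloor}{k/\ell},
\end{equation}
and every extremal family consists of the $k$-element members of an atomic family.
On the other hand, \eqref{eq_uniform} fails for $n=\ell k$ whenever $k$ is a positive multiple of $\ell^2$.
\end{Th}

Theorem~\ref{th_uniform} is proved in Section~\ref{sec_uniform}.

\subsection{Modular powers of complete graphs}
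Alon and Lubetzky~\cite{AL2} defined the $n$-th power of a graph $G$ modulo $\ell$ on the vertex set $V(G)^n$. Two sequences are joined if the number of positions in which they are adjacent in $G$ is not divisible by $\ell$. The case $\ell=2$ is the xor-power~\cite{AL1}.
Let $a_\ell(n,q)$ be the independence number of this power of the complete graph $K_q$. It is the maximum size of a code in $[q]^n$ with all Hamming distances divisible by $\ell$. Put
$$ x_\ell(q):=\lim_{n\to\infty}a_\ell(n,q)^{1/n}.$$

For $\ell\mid n$ partition the coordinates into $\ell$-sets and take the $q^{n/\ell}$ words which are constant on each part. We call this a {\em repetition code}, also after permuting the symbols in each coordinate separately.
With this construction and the polynomial method it was shown in~\cite{AL2} that
$$ q^{1/\ell}\leq x_\ell(q)\leq \frac{\ell}{(\ell-1)^{1-1/\ell}}\,(q-1)^{1/\ell}.$$
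For linear codes with $\gcd(q,\ell)=1$ the repetition codes are optimal by a theorem of Ward~\cite{Ward}. Alon and Lubetzky noted that this is false for non-linear codes, e.g., for $\ell=3$ and $q\in\{2,4\}$. We close their gap for every modulus and all but finitely many alphabet sizes.

\begin{Th}\label{th_codes}
For every $\ell\geq 2$ there is a $q_0=q_0(\ell)$ such that for all $q\geq q_0$ and all $n$,
$$ a_\ell(n,q)\leq q^{n/\ell}.$$
For $\ell\mid n$ the extremal codes are exactly the repetition codes. In particular, $x_\ell(q)=q^{1/\ell}$.
\end{Th}

Note that $q_0$ does not depend on the length. The proof is given in Section~\ref{sec_codes}. Our constants are very large, and we expect much better ones.

\begin{Conj}
Both $C(\ell)$ and $q_0(\ell)$ can be chosen polynomial in $\ell$.
\end{Conj}

\subsection{Links and atoms}
We start from the argument by which F\"uredi, Imolay, and Schweitzer~\cite[Section~4.1]{FIS} bound the cliques in xor-powers of Kneser graphs. They expose a member of the corresponding set family point by point. At every second step the parity condition makes the link intersecting, so the next point can be taken from one fixed member, and that step costs no factor of $n$.

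In an $\ell$-eventown the same happens at $\ell-1$ out of every $\ell$ steps. However, branching over a whole member costs a factor of $k$, which is too much when $k$ is proportional to $n$. We branch instead over a set whose size depends only on $\ell$, supplied by the junta method of Dinur and Friedgut~\cite{DF}. That method estimates the probability that a random set contains a member. To turn this into a count of the members we pass to the lattice generated by the family. The outcome is the following structure theorem, on which both results rest.

\begin{Def}
Let $\m D$ be a family of pairwise disjoint $\ell$-sets. For a set $A$ put $Y(A):=\{D\in\m D: D\subseteq A\}$. The {\em leftover} of $A$ is $L(A):=A\setminus\bigcup Y(A)$.
\end{Def}

\begin{Th}\label{th_atoms}
For every $\ell\geq 2$ there is a $K=K(\ell)$ with the following property. For each $\ell$-eventown $\m F$ on $V$ there is a family $\m D$ of pairwise disjoint $\ell$-subsets of $V$ such that for all $Y\subseteq\m D$ and $0<y\leq 1/K$,
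\begin{equation}\label{eq_atoms}
 \sum_{A\in\m F:\ Y(A)=Y} y^{|L(A)|}\leq \exp\left(Ky^{\ell+1}|V|\right).
\end{equation}
\end{Th}

The important feature is the exponent $\ell+1$: the leftovers are as scarce as if they were built from atoms of size $\ell+1$.
All logarithms below are natural.

\section{Finding the atoms}\label{sec_atoms}

This section contains the proof of Theorem~\ref{th_atoms}.
A {\em sign vector} is an element $w\in\{0,1,-1\}^V$, and $|w|$ is the size of its support. The characteristic vector of $A$ is $\widehat A$, and $e_x$ is the unit vector of $x\in V$.
Let $T_\lambda$ be the random subset of $V$ containing each point independently with probability $\lambda$, and let $\mu_\lambda(\m U):=\Pr(T_\lambda\in\m U)$. A family is {\em increasing} if it is closed under taking supersets.

\subsection{Sign vectors in a lattice}
For $\Gamma\subseteq\Z^V$ define $Z(\Gamma,y):=\sum y^{|w|}$, where $w$ runs over the sign vectors in $\Gamma$.
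The first lemma is a standard property of positive definite weights. The second adapts the comparison of the random-cluster model with independent percolation, cf.~\cite{GJ}.

\begin{Lemma}\label{le_coset}
If $\Gamma$ is a subgroup of $\Z^V$, $c\in\Z^V$, and $0<y\leq 1/2$, then $Z(c+\Gamma,y)\leq Z(\Gamma,y)$.
\end{Lemma}

\begin{proof}
Choose $\alpha,\beta>0$ with $\alpha^2+\beta^2=1$ and $\alpha\beta=y$. For $u\in\{0,1\}^V$ let $g(u):=\alpha^{|V|-|u|}\beta^{|u|}$. The sum $\sum_{u-u'=w}g(u)g(u')$ equals $y^{|w|}$ if $w$ is a sign vector, and it is $0$ otherwise.
For a coset $\gamma$ of $\Gamma$ let $G(\gamma)$ be the sum of $g$ over $\gamma\cap\{0,1\}^V$. By the Cauchy--Schwarz inequality,
\[ Z(c+\Gamma,y)=\sum_\gamma G(c+\gamma)G(\gamma)\leq\sum_\gamma G(\gamma)^2=Z(\Gamma,y). \qedhere\]
\end{proof}

\begin{Lemma}\label{le_dom}
Let $\Gamma$ be a subgroup of $\Z^V$ and $0<y\leq 1/4$. Choose a sign vector $w\in\Gamma$ with probability proportional to $y^{|w|}$. Then $\Pr(\supp w\in\m U)\leq\mu_{4y}(\m U)$ for every increasing family $\m U$.
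\end{Lemma}

\begin{proof}
Put $\lambda:=2y$, and let $\Gamma_T$ be the group of vectors of $\Gamma$ supported in $T$. Choose a set $T\subseteq V$ together with a sign vector $w\in\Gamma_T$, with probability proportional to
$$2^{-|w|}\lambda^{|T|}(1-\lambda)^{|V\setminus T|}.$$
Summing over $T$ gives $y^{|w|}$, so $w$ has the required distribution. Summing over $w$ shows that the probability of $T$ is proportional to $Z(\Gamma_T,1/2)\lambda^{|T|}(1-\lambda)^{|V\setminus T|}$.

Let $x\notin T$. If $\Gamma_{T\cup\{x\}}$ has vectors with $x$-coordinate $1$, then after subtracting $e_x$ they form a coset of $\Gamma_T$. The value $-1$ is symmetric. Hence Lemma~\ref{le_coset} gives
$$ Z(\Gamma_{T\cup\{x\}},1/2)\leq\left(1+\tfrac12+\tfrac12\right)Z(\Gamma_T,1/2).$$
So, conditioned on any value of $T\setminus\{x\}$, the probability of $x\in T$ is at most $2\lambda/(1+\lambda)\leq 4y$.
Exposing the points one by one, we can couple $T$ with $T_{4y}$ so that $T\subseteq T_{4y}$. Since $\supp w\subseteq T$, the lemma follows.
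\end{proof}

\subsection{Bounded branching}
Let $\m U\subseteq 2^V$ be increasing. A point $x$ is {\em pivotal} for $T$ if exactly one of $T\setminus\{x\}$ and $T\cup\{x\}$ is in $\m U$. Let $I_p(\m U)$ be the expected number of pivotal points for $T_p$. We use three known results.
\begin{itemize}
\item[(a)] The Margulis--Russo formula~\cite[Theorem~2.25]{Gri}: $\frac{d}{dp}\mu_p(\m U)=I_p(\m U)$.
\item[(b)] For $\gamma\geq 1$ one has $\mu_{p^\gamma}(\m U)\leq\mu_p(\m U)^\gamma$, see~\cite[Theorem~2.38]{Gri}.
\item[(c)] Friedgut's junta theorem~\cite{Fri}, see also~\cite{DS}: for every $\varepsilon>0$ there is an $h=h(\varepsilon)$ as follows. If $1/4\leq p\leq 1/2$ and $I_p(\m U)\leq 4$, then there are a set $J$ with $|J|\leq h$ and a family $\m J$ with $\mu_p(\m U\triangle\m J)\leq\varepsilon$ such that $T\cap J$ determines whether $T\in\m J$.
\end{itemize}

The next lemma is a variant of the argument of Dinur and Friedgut~\cite{DF}.

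\begin{Lemma}\label{le_junta}
There is an $h=h(\ell)$ such that for every increasing family $\m U\subseteq 2^V$ with $\mu_{1/2}(\m U)\leq 1-2^{-\ell-1}$ there is a set $J\subseteq V$ with $|J|\leq h$ and
$$\Pr(T_\lambda\setminus J\in\m U)\leq\lambda^{\ell+1}\quad\text{for all } 0<\lambda\leq 1/4.$$
\end{Lemma}

\begin{proof}
By (a) there is a $p\in[1/4,1/2]$ with $I_p(\m U)\leq 4$. Apply (c) with $\varepsilon:=8^{-\ell-1}$. For $S\subseteq J$ put $u(S):=\Pr(S\cup(T_p\setminus J)\in\m U)$, so that $u(S)\geq u(\emptyset)$. Averaging over $S=T_p\cap J$ we get
$$\varepsilon\geq\E\min\{u(S),1-u(S)\}\geq u(\emptyset)\,\E(1-u(S))=u(\emptyset)(1-\mu_p(\m U))\geq 2^{-\ell-1}u(\emptyset).$$
Thus $u(\emptyset)\leq 4^{-\ell-1}\leq p^{\ell+1}$. Now apply (b) to the increasing family $\{T:T\setminus J\in\m U\}$.
\end{proof}

\subsection{Roots}
Let $\Lambda\subseteq\Z^V$ be the group generated by the vectors $\widehat A$, $A\in\m F$. All scalar products in $\Lambda$ are divisible by $\ell$.
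We say that $w$ {\em extends} $v$ if they agree on $\supp v$.

For a sign vector $v$ with $1\leq|v|\leq\ell$, let $\m U_v$ be the family of sets $T\subseteq V$ such that some sign vector $w\in\Lambda$ extends $v$ and is supported in $T\cup\supp v$. This family is increasing. Call $v$ a {\em root} if
$$\mu_{1/2}(\m U_v)>1-2^{-\ell-1}.$$
A root need not belong to $\Lambda$. If $v$ is a root, then so is $-v$.

\begin{Lemma}\label{le_roots}
Every root $v$ has $|v|=\ell$. Any two roots are equal, opposite, or orthogonal. Each point lies in the support of at most $\ell$ pairs $\pm v$ of roots.
\end{Lemma}

\begin{proof}
Let $v,v'$ be roots, possibly equal, with supports $S,S'$, and let $T=T_{1/2}$. Then
$$\Pr(T\setminus S'\notin\m U_v)=\Pr(T\notin\m U_v\mid T\cap S'=\emptyset)<2^{\ell}\cdot2^{-\ell-1}=1/2.$$
In the same way, $V\setminus(T\cup S)\notin\m U_{v'}$ has probability less than $1/2$. Take a $T$ for which neither event occurs. We obtain extensions $w,w'\in\Lambda$ of $v,v'$ whose supports meet exactly in $S\cap S'$. Hence $\langle v,v'\rangle=\langle w,w'\rangle$ is divisible by $\ell$.

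As $1\leq|v|,|v'|\leq\ell$, the first two statements follow. The last one is Bessel's inequality for $e_x$ and the orthonormal vectors $v/\sqrt\ell$, one from each pair.
\end{proof}

A sign vector is {\em root-free} if it extends no root. We now carry out the branching.

\begin{Lemma}\label{le_branch}
There is a $K_1=K_1(\ell)$ such that if $\Gamma$ is a subgroup of $\Lambda$ all of whose sign vectors are root-free, and $0<y\leq 1/16$, then
$$\log Z(\Gamma,y)\leq K_1(4y)^{\ell+1}|V|.$$
\end{Lemma}

\begin{proof}
Fix $x\in V$. We build a forest of sign vectors, starting from $e_x$ and $-e_x$. A node $v$ has no children if it is a root or if $|v|=\ell+1$. Otherwise, apply Lemma~\ref{le_junta} to $\m U_v$ to get a set $J_v$, and let the children of $v$ be the vectors $v\pm e_u$ with $u\in J_v\setminus\supp v$. The forest has at most $K_1:=2\sum_{i=0}^{\ell}(2h)^i$ nodes.

Let $\m U$ be the increasing family of sets $T$ containing the support of a root-free sign vector $w\in\Lambda$ with $w_x\neq0$. Given such $T$ and $w$, take a node $v$ extended by $w$ with $|v|$ maximal. It is not a root. If $|v|=\ell+1$, then $T$ contains the $(\ell+1)$-set $\supp v$. If $|v|\leq\ell$, then $w$ vanishes on $J_v\setminus\supp v$ by maximality, so $T\setminus J_v\in\m U_v$.
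For a fixed node and $T=T_\lambda$ with $\lambda\leq1/4$, the corresponding event has probability at most $\lambda^{\ell+1}$. Therefore $\mu_\lambda(\m U)\leq K_1\lambda^{\ell+1}$.

For the random vector $w\in\Gamma$ of Lemma~\ref{le_dom}, the event $w_x\neq 0$ implies $\supp w\in\m U$. So it has probability at most $K_1(4y)^{\ell+1}$. Summing over $x$,
$$ y\frac{d}{dy}\log Z(\Gamma,y)=\E|w|\leq K_1(4y)^{\ell+1}|V|.$$
Since $Z(\Gamma,y)\to1$ as $y\to0$, integration gives the claim.
\end{proof}

\subsection{Proof of Theorem~\ref{th_atoms}}
Let $\m D$ consist of the sets $D$ for which $\widehat D$ is a root. By Lemma~\ref{le_roots} these are pairwise disjoint $\ell$-sets.

For $T\subseteq V$ let $W_T$ be the group of vectors $w\in\Z^V$ satisfying the following conditions:
\begin{itemize}
\item $w$ is supported in $T$,
\item $w$ is constant on every support of a root that is contained in $T$, and
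\item $w$ vanishes on every $D\in\m D$ contained in $T$.
\end{itemize}
Every sign vector $w\in W_T$ is root-free. Indeed, a root extended by $w$ would be supported in $T$ and constant on its support. So it would be $\pm\widehat D$ for some $D\in\m D$, contrary to the third condition.

Let $L$ be a leftover; it contains no member of $\m D$. Let $N$ be the union of $L$ and all supports of roots meeting $L$. Lemma~\ref{le_roots} gives $|N|\leq\ell^2|L|$. If $T\cap N=L$, then every support of a root inside $T$ is either contained in $L$ or disjoint from it, and so $\widehat L\in W_T$. Hence for $T=T_{1/2}$,
$$\Pr(\widehat L\in W_T)\geq 2^{-\ell^2|L|}.$$

Now fix $Y$ and put $c:=-\sum_{D\in Y}\widehat D$. The members $A$ with $Y(A)=Y$ have distinct leftovers, whose characteristic vectors lie in $c+\Lambda$. With $y':=2^{\ell^2}y$, the left hand side of~\eqref{eq_atoms} is therefore at most
$$\E\, Z\big((c+\Lambda)\cap W_T,\,y'\big).$$
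The set $(c+\Lambda)\cap W_T$ is empty or a coset of $\Lambda\cap W_T$. If $y'\leq 1/16$, then Lemmas~\ref{le_coset} and~\ref{le_branch} bound this expectation by $\exp(K_1(4y')^{\ell+1}|V|)$. This is~\eqref{eq_atoms} for a suitable $K$. \qed

\section{Uniform eventowns in the linear range}\label{sec_uniform}

Here we prove Theorem~\ref{th_uniform}. Write $t:=k/\ell$ and $m:=\lfloor n/\ell\rfloor$.
A set $A$ {\em splits} an $\ell$-set $D$ if $0<|A\cap D|<\ell$. We call $D$ {\em unsplit} if no member of the family under consideration splits it.

\subsection{Construction for $n=\ell k$}
In this case there are $k$ atoms. Take all unions of $t$ atoms, and add a $k$-set having one point in each atom. It meets every other member in $t$ points. If $\ell^2\mid k$, we obtain an $\ell$-eventown of size $\binom mt+1$.

\subsection{Merging two links}
For the upper bound we use induction on $t$, the case $t=0$ being trivial. Let $C$ be a sufficiently large integer depending only on $\ell$. Suppose that $t\geq1$, $n\geq Ck$, and $\m F$ is a $k$-uniform $\ell$-eventown on an $n$-set $V$ with $|\m F|\geq\binom mt$. It suffices to show that all its members are unions of some $m$ fixed atoms.

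Let $A$ be a uniformly random member of $\m F$. Put $p:=t/m\leq 1/C$, and for an $\ell$-set $D$ put $p_D:=\Pr(D\subseteq A)$.

\begin{Lemma}\label{le_merge}
Every $\ell$-set $D$ satisfies $p_D\leq p$. Moreover, if $D,D'$ are disjoint $\ell$-sets and some $A_0\in\m F$ splits $D$ and is disjoint from $D'$, then
$$\Pr(D\subseteq A,\ D'\cap A=\emptyset)+\Pr(D'\subseteq A,\ D\cap A=\emptyset)\leq p.$$
\end{Lemma}

\begin{proof}
Since $n-\ell\geq C(k-\ell)$, by induction a $(k-\ell)$-uniform $\ell$-eventown on $V\setminus D$ has at most $\binom{m-1}{t-1}\leq p|\m F|$ members. Deleting $D$ from the members containing it gives such a family, so $p_D\leq p$.

For the second statement delete $D\cup D'$ from the members counted on the left. Again we get such a family. No set $R$ arises twice, because the sizes of $A_0\cap(R\cup D)$ and $A_0\cap(R\cup D')$ differ by $|A_0\cap D|$, which is not divisible by $\ell$.
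\end{proof}

\subsection{Proof of the upper bound}
Let $\m B$ be a maximal family of pairwise disjoint unsplit $\ell$-sets. Put $b:=m-|\m B|$ and $U:=V\setminus\bigcup\m B$. The traces of the members of $\m F$ on $U$ form an $\ell$-eventown $\m G$. If $b=0$, then $|U|<\ell$, all traces are empty, and we are done.

Suppose that $b\geq1$, so $|U|\leq2\ell b$. Apply Theorem~\ref{th_atoms} to $\m G$ and $U$. We get a family $\m D$ with $|\m D|\leq b$. By the maximality of $\m B$, each $D\in\m D$ is split by some member of $\m F$. Write $L:=L(A\cap U)$.

First we show that $L$ is small. Let $z:=p/(1-p)\leq 2p$. The sequence $\binom mjz^j$ is largest at $j=t$. So a given $G\in\m G$ is the trace of at most $\binom m{t-|G|/\ell}\leq\binom mt z^{|G|/\ell}$ members, and
$$\Pr(A\cap U=G)\leq z^{|Y(G)|}\,z^{|L(G)|/\ell}.$$
Put $y:=z^{1/(\ell+1)}$ and $\rho:=y/z^{1/\ell}$. For large $C$ we have $y\leq 1/K$, and~\eqref{eq_atoms} gives
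$$\E\rho^{|L|}\leq\sum_{G\in\m G}z^{|Y(G)|}y^{|L(G)|}\leq(1+z)^b\exp(Kz|U|)\leq\exp\big((2+4\ell K)pb\big).$$
Since $\rho\to\infty$ as $p\to0$, Jensen's inequality shows that for large $C$,
\begin{equation}\label{eq_left}
 \E|L|\leq pb/100.
\end{equation}

Let $\m E:=\m B\cup\m D$. The set $A$ is the disjoint union of $L$ and the members of $\m E$ contained in $A$. Hence $mp=t=\sum_{D\in\m E}p_D+\E|L|/\ell$, that is,
\begin{equation}\label{eq_deficit}
 (b-|\m D|)\,p+\sum_{D\in\m E}(p-p_D)=\E|L|/\ell.
\end{equation}
All terms on the left are non-negative by Lemma~\ref{le_merge}. Call $D\in\m E$ {\em heavy} if $p_D\geq0.9p$. By~\eqref{eq_left} and~\eqref{eq_deficit}, $|\m D|\geq0.99b$ and all but at most $0.1b$ members of $\m E$ are heavy. So $\m D$ has at least $0.89b$ heavy members, and $\m E$ has at least $0.89m$.

A member of $\m D$ split by $A$ contains a point of $L$. By~\eqref{eq_left}, at most $b/100$ members of $\m D$ are split with probability more than $p$. We can therefore fix a heavy $D\in\m D$ with $\Pr(A\cap D\neq\emptyset)\leq2p$. Also fix an $A_0\in\m F$ splitting $D$.

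Every member of $\m F$ meets at most $k$ sets of $\m E$. In particular,
$$\sum_{D'\in\m E}\Pr(A\text{ meets both }D\text{ and }D')\leq 2pk,$$
and at most $20k$ terms of this sum exceed $0.1p$. For large $C$ we have $0.89m>21k$. So there is a heavy $D'\in\m E$ disjoint from $A_0$ whose term is at most $0.1p$. Now Lemma~\ref{le_merge} yields $2(0.9p-0.1p)\leq p$, a contradiction. \qed

\section{Modular powers of complete graphs}\label{sec_codes}

We turn to Theorem~\ref{th_codes}. The Cartesian product of $\ell$ copies of a code shows that $a_\ell(n,q)^\ell\leq a_\ell(\ell n,q)$, so we may assume $n=\ell t$. The plan follows Section~\ref{sec_uniform}, but now we also have to show that the atoms line up along a partition of the coordinates.

\subsection{Bricks}\label{ss_bricks}
Let $V$ be the disjoint union of $q$-element classes $V_1,\dots,V_n$. Regard a word as a set with one point in each class. As $\ell\mid n$, a code with distances divisible by $\ell$ is an $\ell$-eventown $\m F$ of such sets.

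We use induction on $t$, and $t=0$ is trivial. Suppose that $t\geq 1$ and $|\m F|\geq q^t$. We show that $\m F$ is a repetition code. Throughout, $q$ is large in terms of $\ell$, and $o(\cdot)$ refers to $q\to\infty$, uniformly in $n$ and $\m F$.

A {\em brick} is an $\ell$-set meeting $\ell$ different classes. Its {\em type} is the set of indices of these classes. Let $A\in\m F$ be uniformly random, and let $p_D:=\Pr(D\subseteq A)$. By induction a code on $n-\ell$ coordinates with distances divisible by $\ell$ has at most $|\m F|/q$ words. So the proof of Lemma~\ref{le_merge} gives $p_D\leq1/q$ for every brick $D$. It also gives
\begin{equation}\label{eq_merge}
 p_D+p_{D'}\leq 1/q
\end{equation}
if $D,D'$ are disjoint bricks of the same type and some member splits $D$ and misses $D'$. Here we use that a word containing one of these two bricks misses the other.

Let $\m B$ be a maximal family of pairwise disjoint unsplit bricks, $U:=V\setminus\bigcup\m B$, and $b:=|U|/\ell$. Apply Theorem~\ref{th_atoms} to the traces on $U$ to obtain $\m D$. Discard the sets of $\m D$ which are not bricks; they lie in no word, so~\eqref{eq_atoms} is unaffected. Each $D\in\m D$ is split by some member of $\m F$. Put
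$$\m E:=\m B\cup\m D,\quad X:=\{B\in\m B:B\subseteq A\},\quad Y:=Y(A\cap U),\quad L:=L(A\cap U).$$
Since $|\m B|=qt-b$, the identity~\eqref{eq_deficit} holds with $p=1/q$, and its terms are again non-negative.

\subsection{Two entropy bounds}
Let $H$ denote Shannon entropy. We need the following standard inequalities.
The Gibbs inequality states that $H(\xi)+\E\log g(\xi)\leq\log\sum_x g(x)$ for positive weights $g$ on the range of $\xi$.
Shearer's inequality~\cite{CGFS} states that $\ell H(\xi)\leq\sum_iH(\xi_{S_i})$ if each coordinate of the random vector $\xi$ lies in $\ell$ of the index sets $S_i$. Both may be applied conditionally.

\begin{Lemma}\label{le_left}
Let $\eta:=1/(2\ell+2)$. Then $\E|L|\leq q^{-1-\eta}|U|$ and $H(L)\leq q^{-1-\eta}|U|\log(eq^{1+\eta})$.
\end{Lemma}

\begin{proof}
Let $X_i$ be the brick of $X$ meeting $V_i$, or the symbol $*$ if there is none. Define $Y_i$ in the same way. Apply Shearer's inequality to the indicator vectors of $Y$ and $X$:
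\begin{equation}\label{eq_shearer}
 t\log q\leq H(A)\leq H(L\mid Y)+\frac1\ell\sum_{i=1}^n\big(H(Y_i)+H(X_i\mid Y,L)\big).
\end{equation}

Put $s_i:=|U\cap V_i|$, $\alpha_i:=\Pr(Y_i\neq*)$, $\beta_i:=\Pr(L\cap V_i\neq\emptyset)$, and
$$q_i:=q-s_i+s_iq^{-\eta}\geq q^{1-\eta}.$$
The pair $(Y,L)$ determines whether $X_i=*$, and $X_i$ has at most $q-s_i$ other values. Hence $H(X_i\mid Y,L)\leq(1-\alpha_i-\beta_i)\log q_i$.
Apply the Gibbs inequality to $Y_i$, with weight $q_i$ on $*$ and weight $1$ on its at most $s_i$ other values. This gives
$$H(Y_i)+(1-\alpha_i)\log q_i\leq\log(s_i+q_i)\leq\log q+s_iq^{-1-\eta}.$$
So the $i$-th summand in~\eqref{eq_shearer} is at most $\log q+s_iq^{-1-\eta}-(1-\eta)\beta_i\log q$.

Next, the Gibbs inequality and~\eqref{eq_atoms} with $y=q^{-(1+\eta)/(\ell+1)}$ give
$$H(L\mid Y)\leq\frac{1+\eta}{\ell+1}\,\E|L|\log q+Kq^{-1-\eta}|U|.$$
Substitute these bounds into~\eqref{eq_shearer}, and use $\sum s_i=|U|$ and $\sum\beta_i=\E|L|$. We obtain
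$$\left(\frac{1-\eta}{\ell}-\frac{1+\eta}{\ell+1}\right)\E|L|\log q\leq(K+1)q^{-1-\eta}|U|.$$
The first factor equals $\eta/(\ell(\ell+1))$, so the bound on $\E|L|$ follows for large $q$.

Finally, $H(L)$ is at most the sum of the entropies of the events $u\in L$ over $u\in U$. The binary entropy of $\theta$ is at most $\theta\log(e/\theta)$, which is concave and increasing on $[0,1]$. This proves the second bound.
\end{proof}

For $D\in\m E$ let $r(D)$ be the number of bricks in $\m E$ having the same type as $D$. These are disjoint, so $r(D)\leq q$.
The next proof uses a random ordering, as in Radhakrishnan's proof of Br\'egman's theorem~\cite{Rad}.

\begin{Lemma}\label{le_types}
We have $\sum_{D\in\m E}p_D\,(1-r(D)/q)\leq(\ell+1)H(L)$.
\end{Lemma}

\begin{proof}
Take an ordering of $[n]$. Let $i(D)$ be the first index in the type of $D$, and let $N_i$ be the number of $D\in\m E$ with $i(D)=i$.

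Expose $L$, and then the points of $A$ in this order. A point of $A\setminus L$ reveals the whole brick of $\m E$ containing it. When we reach $V_i$, either its point has already been revealed, or it lies in one of the $N_i$ bricks with $i(D)=i$. By the chain rule,
$$H(A\mid L)\leq\sum_{D\in\m E}p_D\log N_{i(D)}.$$

Now choose the ordering uniformly at random. Fix $D$ of type $I$ and condition on $i(D)=i$. A brick of a different type $I'\ni i$ is counted by $N_i$ with conditional probability $\ell/|I\cup I'|\leq\ell/(\ell+1)$. At most $q$ bricks of $\m E$ meet $V_i$, so the mean of $N_{i(D)}$ is at most $q-(q-r(D))/(\ell+1)$. Jensen's inequality gives
$$t\log q-H(L)\leq H(A\mid L)\leq\sum_{D\in\m E}p_D\left(\log q-\frac{1-r(D)/q}{\ell+1}\right).$$
Since $\sum_{D\in\m E} p_D\leq t$, the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{th_codes}}
Suppose first that $b>0$. Call $D\in\m E$ {\em heavy} if $p_D>1/(2q)$, and {\em light} otherwise.
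By Lemma~\ref{le_left} both $\E|L|$ and $H(L)$ are $o(b/q)$. Hence~\eqref{eq_deficit} shows that
\begin{equation}\label{eq_manyD}
 |\m D|=(1-o(1))b,
\end{equation}
and that $\m E$ has $o(b)$ light bricks. By Lemma~\ref{le_types}, it has $o(b)$ heavy bricks with $r(D)\leq\ell$.

Consider a heavy $D\in\m D$ with $r(D)>\ell$, and a word $A_0\in\m F$ splitting it. This word meets at most $\ell$ of the $r(D)$ bricks of that type. All the others are light by~\eqref{eq_merge}. So the type of $D$ has at most $\ell$ heavy bricks and at least one light brick. Consequently the number of such $D$ is at most $\ell$ times the number of light bricks.
Altogether $|\m D|=o(b)$, which contradicts~\eqref{eq_manyD} for $q\geq q_0(\ell)$.

Thus $b=0$, and $U$ and $L$ are empty. By Lemma~\ref{le_types}, every brick $D\in\m B$ with $p_D>0$ has $r(D)=q$. Take any word of $\m F$. It is a union of $t$ bricks of $\m B$ whose types partition $[n]$. Each of these types has $q$ bricks in $\m B$, and these $qt$ bricks cover $V$. No word splits them, so $\m F$ is contained in a repetition code. As $|\m F|\geq q^t$, it is the whole code. \qed

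\subsection{Remarks}
Theorem~\ref{th_uniform} shows that $C(\ell)>\ell$. For a prime power $\ell$, Alon and Lubetzky~\cite{AL2} obtained $x_\ell(\ell)\geq\ell^{2/(\ell+1)}$ from the plane of order $\ell$. Since $x_\ell(q)$ is non-decreasing in $q$, this forces $q_0(\ell)\geq\ell^{2\ell/(\ell+1)}$ for such $\ell$.

Our argument does not give the exact value of $a_\ell(n,q)$ when $\ell\nmid n$. It also says nothing about the dense case $n=2k$, where the constructions of Frankl and Odlyzko appear, because Theorem~\ref{th_atoms} needs $y$ to be small.

\begin{thebibliography}{99}

\bibitem{AL1} N. Alon and E. Lubetzky. Codes and Xor graph products. {\em Combinatorica}, 27:13--33, 2007.

\bibitem{AL2} N. Alon and E. Lubetzky. Graph powers, Delsarte, Hoffman, Ramsey, and Shannon. {\em SIAM J. Discrete Math.}, 21:329--348, 2007.

\bibitem{Ber} E. R. Berlekamp. On subsets with intersections of even cardinality. {\em Canad. Math. Bull.}, 12:471--474, 1969.

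\bibitem{CP} D. Cherkashin and P. Prozorov. On uniform eventowns. arXiv:2608.06248, 2026.

\bibitem{CGFS} F. R. K. Chung, R. L. Graham, P. Frankl, and J. B. Shearer. Some intersection theorems for ordered sets and graphs. {\em J. Combin. Theory Ser. A}, 43:23--37, 1986.

\bibitem{DEF} M. Deza, P. Erd\H os, and P. Frankl. Intersection properties of systems of finite sets. {\em Proc. London Math. Soc.}, 36:369--384, 1978.

\bibitem{DF} I. Dinur and E. Friedgut. Intersecting families are essentially contained in juntas. {\em Combin. Probab. Comput.}, 18:107--122, 2009.

\bibitem{DS} I. Dinur and S. Safra. On the hardness of approximating minimum vertex cover. {\em Ann. of Math.}, 162:439--485, 2005.

\bibitem{FO} P. Frankl and A. M. Odlyzko. On subsets with cardinalities of intersections divisible by a fixed integer. {\em European J. Combin.}, 4:215--220, 1983.

\bibitem{FT} P. Frankl and N. Tokushige. Uniform eventown problems. {\em European J. Combin.}, 51:280--286, 2016.

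\bibitem{Fri} E. Friedgut. Boolean functions with low average sensitivity depend on few coordinates. {\em Combinatorica}, 18:27--35, 1998.

\bibitem{FIS} Z. F\"uredi, A. Imolay, and \'A. Schweitzer. Clique number of xor-powers of Kneser graphs. arXiv preprint, October 2025.

\bibitem{GST} L. Gishboliner, B. Sudakov, and I. Tomon. Small doubling, atomic structure and $\ell$-divisible set families. {\em Discrete Analysis}, 2022:11.

\bibitem{Gra} J. E. Graver. Boolean designs and self-dual matroids. {\em Linear Algebra Appl.}, 10:111--128, 1975.

\bibitem{Gri} G. Grimmett. {\em Percolation}. Second edition, Springer, 1999.

\bibitem{GJ} G. Grimmett and S. Janson. Random even graphs. {\em Electron. J. Combin.}, 16:R46, 2009.

\bibitem{Rad} J. Radhakrishnan. An entropy proof of Bregman's theorem. {\em J. Combin. Theory Ser. A}, 77:161--164, 1997.

\bibitem{RW} D. K. Ray-Chaudhuri and R. M. Wilson. On $t$-designs. {\em Osaka J. Math.}, 12:737--744, 1975.

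\bibitem{Ward} H. N. Ward. Divisible codes. {\em Arch. Math.}, 36:485--494, 1981.

\end{thebibliography}

\end{document}
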